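# Complete singular Riemannian foliations are strongly tense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domínguez proved that Riemannian foliations on closed manifolds admit metrics with closed basic mean curvature form, and Nozawa extended this to complete Riemannian foliations. We remove the assumption that the leaves have constant dimension. Every singular Riemannian foliation on a complete manifold admits such a metric, smooth and adapted across the singular set. We also determine exactly which regular Riemannian foliations on complete manifolds are taut.

## 1. Introduction

A *singular foliation* $\mathcal F$ on a connected manifold $M$ is a partition into connected immersed submanifolds, the leaves, whose tangent spaces are spanned by smooth *vertical* vector fields, that is, fields everywhere tangent to the leaves. A metric is *adapted* if a geodesic perpendicular to one leaf stays perpendicular to the leaves it meets. If an adapted metric exists, $\mathcal F$ is a *singular Riemannian foliation* (SRF).

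The leaves of maximal dimension form the *regular stratum* $R$. When $R=M$ we recover Riemannian foliations and bundle-like metrics. An adapted metric $g$ is *strongly tense* if the mean curvature form $\kappa_g$ of the leaves in $R$ is basic and closed.

### Previous results

For regular foliations, strongly tense metrics exist on closed manifolds by Domínguez [D] and Kamber–Tondeur [KT]. Nozawa [N, Cor. 1.10] proved that they exist whenever the holonomy pseudogroup is complete. He also showed that such a foliation is taut if Sergiescu's orientation sheaf has holonomy in $\{\pm1\}$, and that the converse fails [N, Cor. 1.11, Ex. 7.2]. For transversally complete foliations with one-dimensional leaves, Nozawa and Royo Prieto [NR] characterized tautness.

For an SRF on a closed manifold, Royo Prieto, Saralegi-Aranguren and Wolak constructed a strongly tense metric on each stratum separately [RSW1]. They then showed that the resulting cohomology classes fit together [RSW2]. This does not give a smooth metric on $M$.

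Smooth adapted metrics with basic mean curvature are known in special cases. These include isometric actions, closed SRFs of Euclidean spaces and spheres [AR1], and codimension-one foliations coming from double disc bundles [QT]. In general, basic mean curvature has been imposed as a hypothesis, under the name "generalized isoparametric" [AR2].

### New results

Let $N\subset T^*M$ be the closed set of covectors annihilating the leaves. The *transverse metric* of $g$ is the restriction of $g^{-1}$ to $N$. For a complete adapted metric, either all leaf closures are compact or none is.

**Theorem A.** *Let $\mathcal F$ be an SRF with a complete adapted metric $g$. Let $\varepsilon>0$, and let $G$ be a saturated open neighbourhood of $M\setminus R$. There is a smooth adapted metric $g'$ on $M$ such that:*

1. *$g'$ is strongly tense, and so is its restriction to every stratum.*
2. *The transverse metrics of $g$ and $g'$ agree outside $G$, and agree everywhere up to a factor $1+\varepsilon$.*
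3. *If the leaf closures are compact, $g'$ is complete. Otherwise $\kappa_{g'}$ is exact.*

To my knowledge this is new even for compact $M$ with closed leaves. The proof also strengthens Nozawa's conclusions for regular foliations with a complete bundle-like metric.

**Theorem B.** *Let $\mathcal F$ be a regular foliation with a complete bundle-like metric. If its leaf closures are not compact, every $1$-form vanishing on the leaves is the mean curvature form of a bundle-like metric with the same transverse metric.*

*Consequently, $\mathcal F$ is taut if and only if its leaf closures are not compact or Sergiescu's sheaf has holonomy in $\{\pm1\}$.*

Nozawa assumes only that the holonomy pseudogroup is complete, which is weaker than metric completeness. The next statement is a common generalization of his theorem and of the existence assertion of Theorem A. His theorem is the case $U=\emptyset$ of its last assertion, and is used as an input there.

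**Theorem C.** *Let $\mathcal F$ be an SRF. Suppose that $M\setminus R$ has a closed saturated neighbourhood contained in a saturated open set $U$ on which $\mathcal F$ admits a complete adapted metric. If $\mathcal F|_R$ admits a strongly tense metric, then so does $\mathcal F$. In particular this holds if $\mathcal F|_R$ has complete holonomy pseudogroup.*

I do not claim that the transverse metric can be preserved exactly near the singular set, or that $g'$ can be made complete when the leaf closures are not compact.

The difficulty is that $\kappa_g$ is unbounded near the singular set. The main step, Proposition 9, shows that near a stratum the volume of a strongly tense metric equals the volume of a linear model times a smooth basic function. This allows us to interpolate with the model and proceed stratum by stratum. When the leaf closures are not compact, we allow a smooth error and push it to infinity along the leaves at the end.

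## 2. Preliminaries

A function is *basic* if it is locally constant along the leaves. Let $M_d$ be the union of the leaves of dimension $d$, and define $M_{\le d}$ and $M_{<d}$ similarly. The *strata* are the components of the $M_d$. We write $q=g^{-1}$ and $\Delta_g=\operatorname{div}\nabla$.

### Quoted results

For (S1)–(S3) see [Mo, Ch. 6] and [AR3, §§2, 4]. The first two facts are local and do not require completeness.

**(S1)** The set $M_{\le d}$ is closed. The set $M_d$ is an embedded submanifold on which $g$ induces a bundle-like metric. The set $R$ is open and dense.

**(S2)** Let $\pi:\nu\Sigma\to\Sigma$ be the normal bundle of a stratum, with fibre norm $r$ and homotheties $h_\lambda$. Near the zero section, $\exp^*\mathcal F$ is the restriction of a homothety-invariant singular foliation $\mathcal F^\nu$ on $\nu\Sigma$. The function $r$ is basic, and $\pi$ maps leaves to leaves. Each Euclidean fibre inherits an SRF whose only point leaf is the origin.

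We identify $\nu\Sigma$ with $M$ near $\Sigma$ by $\exp$. By the Gauss lemma the Euler field is $E=\nabla(r^2/2)$.

**(S3)** If $g$ is complete, the distance from any saturated set is basic. Hence the leaf closures partition $M$, each lies in one $M_d$, and any two are at finite Hausdorff distance. They form a proper metric space, whose open sets correspond to the saturated open subsets of $M$.

**(S4)** (Equifocality [AT].) If $g$ is complete and $\xi$ is a Bott-parallel normal field along a regular plaque, then $y\mapsto\exp_y\xi$ has constant rank and takes values in one leaf.

We also use the elementary version of this inside a stratum $\Sigma\subset M_d$, for complete $g$. A horizontal geodesic of $\Sigma$ starting at $x$, of length less than $\operatorname{dist}(x,M_{<d})$, can be *slid* by Bott transport along any leafwise path from $x$. Its endpoint moves in one leaf.

**(S5)** A regular Riemannian foliation on a closed manifold has a bundle-like metric with basic $\kappa$ [D]. Any such $\kappa$ is closed [KT], and any two differ by the differential of a basic function [A].

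### Modifying adapted metrics

We use the Hamiltonian description of adapted metrics; compare [NS]. Call a smooth function on $T^*M$ *admissible* if its local Hamiltonian flow preserves $N$. The vector fields whose flows preserve a closed set are closed under multiplication by functions, sums (Trotter's formula), $C^1_{\rm loc}$ limits and brackets. So the admissible functions form a closed Poisson subalgebra. It contains the smooth basic functions.

Regard symmetric contravariant tensors as functions on $T^*M$. A metric is adapted exactly when $q$ is admissible. Admissible vector fields are those whose flows preserve the foliation, and we call them *foliate*. We obtain the following.

- Convex combinations of adapted cometrics with smooth basic coefficients are adapted.
- If $q$ is admissible and $f$ is smooth and basic, then $q\,df=\pm\frac12\{q,f\}$ is foliate.
- Vertical flows preserve $q|_N$, since $\{q,X\}=0$ on $N$ for vertical $X$.
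- If $X$ is vertical and $B$ is any vector field, then $X\odot B=X\otimes B+B\otimes X$ is admissible, since $X$ is admissible and vanishes on $N$.

Call a locally finite sum of such tensors $X\odot B$ *null*. Null tensors do not change the transverse metric.

**Lemma 1.** *On an open set without point leaves, let $g$ be adapted and let $\mu$ be a smooth positive density. There is an adapted $g'$ with $\mathrm{vol}_{g'}=\mu$ such that $q'-q$ is null and $q'\xi=q\xi$ for $\xi\in N$. Moreover $g'=g$ wherever $\mathrm{vol}_g=\mu$.*

*Proof.* Take a locally finite family of vertical fields $X_j$ with no common zero. Put $S=\sum g(X_j,\cdot)X_j$ and $q'=e^{tS}q$, where $t$ is a smooth function. Then $q'-q=\sum a_{jk}X_j\otimes X_k$ with smooth symmetric $a_{jk}$. Also $\mathrm{vol}_{g'}=e^{-t\operatorname{tr}S/2}\,\mathrm{vol}_g$. Since $\operatorname{tr}S>0$, we can solve for $t$. ∎

**Lemma 2.** *Let $g,g'$ be adapted, with $g$ complete and $q'\le Cq$ on $N$. If the leaf closures are compact, $g'$ is complete. In general, $g'$ becomes complete after adding a null tensor to $q'$.*

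*Proof.* In the first case, the $g$-distance from a leaf is proper, basic and locally Lipschitz. Its differential lies in $N$ wherever it exists, so it is Lipschitz for $g'$.

In general, choose a smooth proper function $w$ with $|dw|_g\le1$. Near a point where $dw\in N$, we have $q'(dw,dw)\le C+1$. Near any other point choose a vertical $X$ with $Xw=1$, and consider the quadratic form
$$\xi\mapsto q'\big(\xi-\xi(X)dw,\ \xi-\xi(X)dw\big)+\xi(X)^2 .$$
It is positive definite, differs from $q'$ by a null tensor, and equals $1$ on $dw$. An ordinary partition of unity now gives a null modification of $q'$ for which $dw$ is bounded. ∎

**Lemma 3.** *If $O\subset M$ is open and connected, then $O\cap R$ is connected. If $O$ is simply connected, every closed basic $1$-form on $O\cap R$ is exact.*

*Proof.* By (S2), singular strata have codimension at least two. Near a stratum of codimension two, the normal discs are foliated by concentric circles and the points off the stratum are regular. A generic path therefore misses the singular set. A generic disc bounding a loop in $O\cap R$ meets it in finitely many points, all in strata of codimension two. So the loop is homologous in $O\cap R$ to a sum of circles contained in leaves, on which the form vanishes. ∎

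### Weights and defects

A *weight* $\theta$ on a regular foliation is a family of local positive holonomy-invariant transverse densities which agree on overlaps up to locally constant factors. It is *global* if it is given by a single density. For a foliate field $Y$, the divergence $\operatorname{div}_\theta Y$ is a well-defined basic function.

If $\beta$ is a closed basic $1$-form, then $\theta+\beta$ is obtained by multiplying the local densities by $e^h$, where $dh=\beta$. Any two weights differ in this way. We also write $e^u\theta$ for $\theta+du$.

For an admissible $q$, a smooth positive density $\mu$, and a weight $\theta$ on $R$, define the *defect* on local basic functions on $R$ by
$$\mathcal D(q,\mu,\theta)f=\operatorname{div}_\mu(q\,df)-\operatorname{div}_\theta(q\,df).$$
It is linear in $q$ over the basic functions. Moreover, with $X$ vertical,
$$\mathcal D(q,e^u\mu,\theta+\beta)f=\mathcal D(q,\mu,\theta)f+q(du-\beta,df),\tag{1}$$
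$$\mathcal D(X\odot B,\mu,\theta)f=\operatorname{div}_\mu\big((Bf)X\big)=(\mathcal L_XB)f,\tag{2}$$
where $\mathcal L_XB=[X,B]+(\operatorname{div}_\mu X)B$.

Write $\mathcal D(g,\theta)=\mathcal D(q,\mathrm{vol}_g,\theta)$, and let $\tau_g$ be the transverse Riemannian density. For horizontal foliate $Y$ we have $\operatorname{div}_gY=\operatorname{div}_{\tau_g}Y-\kappa_g(Y)$. Thus
$$\mathcal D(g,\theta)f=\big((\tau_g-\theta)-\kappa_g\big)(\nabla f).\tag{3}$$
So *$g$ is strongly tense exactly when $\mathcal D(g,\theta)=0$ for some weight $\theta$*. In that case $\kappa_g=\tau_g-\theta$.

We call the defect *smooth* on an open set $U\subset M$ if it is given on $U\cap R$ by a vector field that is smooth on all of $U$. This is a local property. By (1) and (2), it is unaffected by changing $\mu$ or by adding a null tensor to $q$.

## 3. Tubes around strata

The next lemma uses the standard method of linearization [Mo, AR3, AIMS].

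**Lemma 4.** *The normal bundle of a stratum $\Sigma$ has a metric connection with the following properties.*

- *Vertical fields lift to vertical fields, and foliate fields lift to foliate fields.*
- *For a local basic function $f$ on $\Sigma$, the lift of $\nabla^\Sigma f$ is $\lim_{\lambda\to0}h_\lambda^*\nabla(f\circ\pi)$.*

*Moreover, $\nu\Sigma$ has isometric local trivializations $O\times V$ in which $\mathcal F^\nu$ is the product of $\mathcal F|_O$ with a fixed SRF on the Euclidean space $V$.*

*Proof.* If $Y$ is tangent to $\Sigma$, then $Y^\ell=\lim_{\lambda\to0}h_\lambda^*Y$ is a linear vector field lifting $Y|_\Sigma$. It is vertical, foliate, or annihilates $r^2$ whenever $Y$ has the same property.

Over $T\mathcal F|_\Sigma$, define lifts by linearizing vertical extensions of local frames, and patch them by a partition of unity on $\Sigma$. Over the orthogonal complement use the stated formula, which is tensorial in $df$. The field $\nabla(f\circ\pi)$ is foliate, and it annihilates $r^2$ because $E(f\circ\pi)=0$. Every foliate field on $\Sigma$ is locally a vertical field plus a combination, with basic coefficients, of gradients of basic functions. So its lift is foliate.

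The trivializations come from the flows of the lifted coordinate fields of a foliation chart, first in the transverse directions and then in the leaf directions. ∎

**Lemma 5.** *Let $g$ be complete and $\Sigma=M_d$.*

(a) *There is a positive continuous basic function $\delta$ on $\Sigma$ such that $\exp$ is a foliated diffeomorphism from $T=\{r<\delta\circ\pi\}$ onto a saturated open subset of $M$. The same holds for any smaller such function.*

(b) *Every cover of a saturated open subset of $M$ or of $\Sigma$ by saturated open sets has a subordinate smooth basic partition of unity.*

We call $T$ a *tube*.

*Proof.* (a) If $\Sigma=R$, take $T=R$. Otherwise let $c(x)$ be the supremum of those $t\le1$ such that $\operatorname{dist}(\exp ty,M_{\le d})=t$ for all unit $y\in\nu_x\Sigma$. This function is locally bounded below by positive constants.

Let $y(s)$ be a parallel unit section over a leafwise path in $\Sigma$, with $y(0)$ regular. For small $t>0$, the curve $s\mapsto\exp ty(s)$ is leafwise, and the normal field $\partial_t=\nabla r$ along it is Bott-parallel. By (S4) the curve lies in one leaf for every $t$. Hence $\operatorname{dist}(\exp ty(s),M_{\le d})$ is independent of $s$. By density this holds for every $y(0)$, so $c$ is basic.

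Using (S3), choose a continuous basic $\delta$ with $0<\delta\le c$. By the usual cut locus argument, $\exp$ embeds $T$. On $T$ the function $r=\operatorname{dist}(\cdot,M_{\le d})$ is basic, so $E$ is foliate. Therefore $\exp^*\mathcal F=\mathcal F^\nu$ on all of $T$.

Along a leafwise path in $T$, both $r$ and $\delta\circ\pi$ are constant, and the footpoints stay in one leaf closure, which lies in $\Sigma$. By completeness, a limit point of such a path again lies in $T$. So $T$ is saturated.

(b) By (S3), it suffices to find smooth basic functions $\ge0$ that are positive on a given leaf $L\subset\Sigma$ and supported in an arbitrarily small metric neighbourhood of $L$. Fix $x\in L$ and a small $\eta>0$. Put $f=\max(0,\eta-\operatorname{dist}(\cdot,L))$. For $z\in\Sigma$ within $3\eta$ of $L$, set
$$\tilde f(z)=\int_{\xi\in T_z\Sigma,\ \xi\perp\mathcal F}f(\exp^\Sigma_z\xi)\,\phi(\xi)\,d\xi,$$
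where $\phi$ is a radial bump function supported in $|\xi|\le\eta$.

By sliding, $\tilde f$ is basic. It is smooth near $x$, where it is given by a smooth kernel on a local quotient. Every leaf in its domain passes within $3\eta$ of $x$, so it is smooth throughout. It vanishes at distance $\ge2\eta$ from $L$, so it extends by zero to $\Sigma$. On $M$, multiply $\tilde f\circ\pi$ by a bump function of $r^2$ with small support. ∎

## 4. Gluing on a stratum with compact leaf closures

In this section $\Sigma$ is a stratum of an SRF with a complete adapted metric and compact leaf closures. We assume that its leaves have positive dimension, since otherwise every metric on $\Sigma$ is strongly tense.

The mean curvature form is determined by the leafwise volume density $\chi$ and the horizontal distribution, through $L_Y\chi=-\kappa(Y)\chi$ for horizontal foliate $Y$. It does not depend on the transverse metric, which we fix throughout the section.

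**Doubles.** We reduce to closed manifolds by doubling, as in [RSW1]. Let $\rho$ be a compactly supported smooth basic function and $c>0$ a regular value. Then
$$\{(x,t)\in\Sigma\times\mathbb R:\ t^2=\rho(x)-c\}$$
is a closed manifold foliated by the sets $L\times\{t\}$. Its upper half is a copy of $\{\rho>c\}$. A bundle-like metric $\gamma$ defined near $\operatorname{supp}\rho$ induces, through $\gamma+dt^2$, a bundle-like metric on this double. Its mean curvature form is the pullback of $\kappa_\gamma$.

By (S5), every point of $\Sigma$ therefore has a saturated neighbourhood carrying a strongly tense metric. Also, a basic mean curvature form on a saturated open set is closed.

Write $\chi'\sim\chi$ if $\chi'-\chi$ is leafwise exact, that is, equal to $L_Z\chi$ with $Z$ vertical. The next lemma is a form of the duality theorem of Masa [Ma] and Domínguez [D]. We give a direct proof.

**Lemma 6.** *Let $\gamma_1,\gamma_2$ be strongly tense on a saturated open subset of $\Sigma$. There is a unique basic function $b$ with $\chi_2\sim b\chi_1$. It is positive, and $\kappa_2=\kappa_1-d\log b$.*

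*Proof.* Suppose $b\chi_1=L_Z\chi_1$ with $b$ basic and $Z$ vertical. Then $b=\operatorname{div}Z$, so $\int\rho b^2=\int\operatorname{div}(\rho bZ)=0$ for every compactly supported basic $\rho$. This proves uniqueness. By uniqueness, basic partitions of unity and doubling, it suffices to prove existence on a closed connected manifold.

By (S5) we may multiply $\chi_1$ by a positive basic function so that $\kappa_1=\kappa_2$ and the total volumes agree. Put $\varphi=\chi_2/\chi_1$. Let $d_{\mathcal F}$ be the leafwise differential, and take adjoints with respect to $\gamma_1$. We must show that $\varphi-1\in\operatorname{im}d_{\mathcal F}^*$.

A differential operator of order $m$ that kills all local basic functions factors as $Qd_{\mathcal F}$, with $Q$ of order $m-1$. This is clear in a foliation chart, and the local factorizations can be patched.

The Laplacians $\Delta_1,\Delta_2$ agree on local basic functions, so $\Delta_1-\Delta_2=Qd_{\mathcal F}$. Since $\Delta_2^*\varphi=0$, we get $\Delta_1\varphi=d_{\mathcal F}^*\alpha$ with $\alpha=Q^*\varphi$.

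Let $P_0$ be an operator on $T^*\mathcal F$ with the same scalar principal symbol as $\Delta_1$. Because $\Delta_1$ preserves local basic functions, the second-order operator $d_{\mathcal F}\Delta_1-P_0d_{\mathcal F}$ kills them. Hence $d_{\mathcal F}\Delta_1=Pd_{\mathcal F}$ with $P$ of Laplace type, and $\Delta_1d_{\mathcal F}^*=d_{\mathcal F}^*P^*$.

Both $\Delta_1$ and $P^*$ have discrete spectrum. Integrating over a small circle around $0$ gives
$$\varphi-1=\frac1{2\pi i}\oint(\Delta_1-z)^{-1}\Delta_1\varphi\,\frac{dz}z=d_{\mathcal F}^*\Big(\frac1{2\pi i}\oint(P^*-z)^{-1}\alpha\,\frac{dz}z\Big).\qquad∎$$

**Proposition 7.** *Let $\gamma_i$ be strongly tense metrics on saturated open sets $O_i$ covering $\Sigma$, and let $\rho_i$ be a subordinate basic partition of unity. There is a strongly tense metric on $\Sigma$ equal to $\gamma_i$ on the interior of $\{\rho_i=1\}$.*

*In particular, suppose $\gamma$ is strongly tense on a saturated open set $O$, and $O'$ is saturated and open with $\overline{O'}\subset O$. Then $\gamma|_{O'}$ extends to a strongly tense metric on $\Sigma$ with the fixed transverse metric.*

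*Proof.* Write $\chi_j\sim b_{ij}\chi_i$ on overlaps. Put $\chi=\sum\rho_j\chi_j$, $c_i=\sum_j\rho_jb_{ij}$ and $\chi_i'=c_i\chi_i$. On $O_i$ we have
$$\chi=\chi_i'+L_{Z_i}\chi_i',$$
where $Z_i$ is vertical and vanishes where $\rho_i=1$. By uniqueness, $c_i=b_{ij}c_j$. So the closed basic forms $\kappa_i-d\log c_i$ patch to a form $\kappa$.

Given a local holonomy-invariant transverse field $Y$, let $Y_i$ be its $\gamma_i$-horizontal lift. Then $L_{Y_i}\chi_i'=-\kappa(Y)\chi_i'$. Since $\kappa(Y)$ is basic, it follows that
$$L_{Y_i}\chi=-\kappa(Y)\chi+L_{[Y_i,Z_i]}\chi_i'.$$
The field $[Y_i,Z_i]$ is vertical and tensorial in $Y$. Therefore
$$Y'=\sum_i\rho_i\Big(Y_i-\frac{\chi_i'}{\chi}[Y_i,Z_i]\Big)$$
defines a horizontal distribution with $L_{Y'}\chi=-\kappa(Y)\chi$. Take this distribution, the fixed transverse metric, and the leafwise metric conformal to $\sum\rho_i\gamma_i$ with density $\chi$.

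For the last assertion, cover $\Sigma$ by $O$ and by saturated open sets that miss $\overline{O'}$ and carry strongly tense metrics. ∎

## 5. The linear model

**Lemma 8.** *Consider an SRF on a Euclidean space $V$ having $\{0\}$ as a leaf. On its regular stratum, $\kappa=-d\log v$ for a smooth positive basic function $v$. This function is invariant under all linear isometries preserving the foliation.*

*Proof.* For closed leaves, $\kappa$ is basic by [AR1]. The following variant of that focal point argument covers all leaves.

Let $\xi$ be a Bott-parallel normal field along a regular plaque, and let $A_\xi$ be the shape operator. The differential of $y\mapsto y+t\xi(y)$ is $D_t=1-tA_\xi+t\nabla^\perp\xi$. Consider the polynomials
$$p_y(t)=\det(1-tA_\xi),\qquad Q_y(t)=\det(D_t^*D_t).$$
The first is the Jacobian of the normal exponential map at $t\xi(y)$. For small $t$, this map covers the exponential map of a local quotient. Hence $p_y(t)=\sqrt{Q_y(t)}\,J(t)$ with $J$ independent of $y$. It follows that $p_y^2Q_{y'}=p_{y'}^2Q_y$ as polynomials.

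Let $t_0$ be real and $w\in\ker D_{t_0}$. Then $D_tw=(1-t/t_0)w$, and $w\perp\operatorname{im}D_{t_0}$ because $A_\xi$ is symmetric. So $Q_y$ vanishes at $t_0$ to order exactly $2\dim\ker D_{t_0}$. By (S4) this is independent of $y$. All roots of $p_y$ are real and $p_y(0)=1$, so $p_y=p_{y'}$. Thus $\kappa$ is basic.

The leaf closures are compact, so $\kappa$ is closed by Section 4. It is exact by Lemma 3. A foliated linear isometry preserves $\kappa$, so it multiplies $v$ by a constant. It also preserves the distribution of $v$ with respect to Lebesgue measure on the unit ball, so the constant is $1$. ∎

Fix a stratum $\Sigma$ and the connection of Lemma 4. By Lemma 8, $v$ defines a basic function on the regular part of $\nu\Sigma$, invariant under parallel transport.

For a bundle-like metric $\gamma$ on $\Sigma$, define the Sasaki cometric
$$q_\gamma=q_V+\text{(horizontal lift of }\gamma^{-1}),$$
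where $q_V$ is the fibrewise Euclidean cometric; compare [ACG, AIMS]. Let $\mu_\gamma$ be its volume density. The tensor $q_V$ is admissible, as one sees in a product trivialization. The second summand is locally a sum of squares of foliate fields. So $q_\gamma$ is adapted.

For this metric, $\pi$ is a Riemannian submersion with totally geodesic fibres. The tangent space of a leaf is the sum of its part in the fibre and the lift of $T\mathcal F|_\Sigma$. Hence the mean curvature form is $\pi^*\kappa_\gamma-d\log v$.

For a weight $\vartheta$ on $\Sigma$, let $\hat\vartheta$ be the weight given in product trivializations by $\vartheta\otimes v\tau_V$, where $\tau_V$ is the Euclidean transverse density. By (3),
$$\mathcal D(q_\gamma,\mu_\gamma,\hat\vartheta)f=\pi^*\big((\tau_\gamma-\vartheta)-\kappa_\gamma\big)(q_\gamma\,df).\tag{4}$$
This defect is always smooth. It vanishes if $\mathcal D(\gamma,\vartheta)=0$.

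**Proposition 9.** *Let $g$ be adapted, $O\subset\Sigma$ open, and $\gamma=g|_\Sigma$. Let $T_O$ be a bundle of normal balls over $O$ on which $\exp$ is a foliated embedding. Suppose $\theta$ is a weight on $T_O\cap R$ and $\mathcal D(g,\theta)$ is smooth on $T_O$. Then there are a smooth basic function $u$ on $T_O$ and a weight $\vartheta$ on $O$ with*
$$\theta=e^u\hat\vartheta .$$
*If $\theta$ is global, then so is $\vartheta$, and this is an equality of densities. If $\mathcal D(g,\theta)=0$, then also*
$$\mathrm{vol}_g=e^u\mu_\gamma\qquad\text{and}\qquad\mathcal D(\gamma,\vartheta)=0 .$$

*Proof.* Let the smooth field $W$ represent the defect, and let $k=\operatorname{codim}\Sigma$. The function
$$a=(\Delta_g-W)(r^2/2)-k$$
is smooth and vanishes on $O$. On the regular part it equals $\operatorname{div}_\theta E-k$, so it is basic. Hence
$$u=\int_0^1a\circ h_t\,\frac{dt}t$$
is smooth and basic, vanishes on $O$, and satisfies $Eu=a$.

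Put $\theta'=e^{-u}\theta$. Then $\operatorname{div}_{\theta'}E=k$ is constant, so the weight $\theta'$ is invariant under $h_\lambda$ for $0<\lambda\le1$.

The operator $D=\Delta_g-W-\nabla u$ has smooth coefficients on $T_O$. For local basic $f$ on the regular part, $Df=\operatorname{div}_{\theta'}(q\,df)$. Pulling back by $h_\lambda$ gives
$$(\lambda^2h_\lambda^*D)f=\operatorname{div}_{\theta'}\big((\lambda^2h_\lambda^*q)\,df\big).$$
As $\lambda\to0$, the tensor $\lambda^2h_\lambda^*q$ converges smoothly to $q_V$, and $\lambda^2h_\lambda^*D$ converges to the fibrewise Laplacian $\Delta_V$. Thus
$$\Delta_Vf=\operatorname{div}_{\theta'}(q_V\,df).$$

Now take $f$ to depend only on the $V$-variable in a product trivialization. Lemma 8 and (3) give the same identity with $\hat\tau_\gamma$ in place of $\theta'$. So the closed basic form $\beta=\theta'-\hat\tau_\gamma$ vanishes on the vectors $q_V\,df$. It also vanishes on the leaves, and hence on the fibres of $\pi$.

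The regular parts of the fibres are connected. Therefore $\beta=\pi^*\beta_0$ for a closed basic form $\beta_0$ on $O$. Set $\vartheta=\tau_\gamma+\beta_0$, so that $\theta'=\hat\vartheta$. If $\theta$ is global, the function $\theta'/\hat\tau_\gamma$ is constant on fibres, and we take $\vartheta$ to be this function times $\tau_\gamma$.

Finally suppose $W=0$. Then $\operatorname{div}_gE=k+a$, whereas $\operatorname{div}_{\mu_\gamma}E=k$. So $e^{-u}\mathrm{vol}_g/\mu_\gamma$ is constant along rays. It equals $1$ on $O$, and therefore $\mathrm{vol}_g=e^u\mu_\gamma$.

By (1), $\mathcal D(q,\mu_\gamma,\hat\vartheta)=0$. In particular $\operatorname{div}_{\mu_\gamma}Y=\operatorname{div}_{\hat\vartheta}Y$ for $Y=\nabla(f\circ\pi)$, where $f$ is a local basic function on $O$. Both divergences commute with $h_\lambda^*$, so the equality passes to $\lim_{\lambda\to0}h_\lambda^*Y$. By Lemma 4 this limit is $q_\gamma\,d(f\circ\pi)$. Now (4) gives $\mathcal D(\gamma,\vartheta)f=0$. ∎

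In particular, a strongly tense metric restricts to a strongly tense metric on every stratum.

## 6. Induction over the strata

Assume the hypotheses of Theorem A. We speak of the *compact case* or the *noncompact case* according to whether the leaf closures are compact. Let $\theta$ be a weight on $U\cap R$. Call $(g,\theta)$ *good on $U$* if:

- in the compact case, $\mathcal D(g,\theta)=0$;
- in the noncompact case, $\theta$ is global and $\mathcal D(g,\theta)$ is smooth on $U$.

In the noncompact case, equalities of weights below are equalities of densities.

**Proposition 10.** *There is a pair $(g',\theta)$, good on $M$, such that $g'$ is complete, adapted, and satisfies Theorem A(2).*

*Proof.* Suppose that $g$ is complete and $(g,\theta)$ is good on a saturated open set $U\supset M_{<d}$. For $d=0$ we take $U=\emptyset$. We construct such a pair on a saturated neighbourhood of $M_{\le d}$. The transverse metric will change only inside $G$, and by a factor at most $1+\varepsilon'$, where $\varepsilon'>0$ is arbitrary. Finitely many such steps prove the proposition.

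*Step 1: the tube.* Put $\Sigma=M_d$, and apply the preceding sections to each component. Choose saturated open sets $U_0,\dots,U_3$ with
$$M_{<d}\subset U_0,\qquad \overline{U_i}\subset U_{i+1},\qquad \overline{U_3}\subset U,$$
and put $O_i=\Sigma\cap U_i$. Choose a tube $T$ around $\Sigma$ so thin that its part over $O_3$ lies in $U$, and $T\cap U_0$ lies over $O_1$. This is possible because distances to closed saturated sets are continuous and basic. Over $O_3$, Proposition 9 provides $u$ and $\vartheta$.

*Step 2: extension along $\Sigma$.* We choose $(\gamma',\vartheta')$ on $\Sigma$ which agrees with $(\gamma,\vartheta)$ on $O_2$, and such that $\gamma'$ has the same transverse metric as $\gamma=g|_\Sigma$.

In the compact case, $\gamma$ is strongly tense on $O_3$. Proposition 7 gives a strongly tense $\gamma'$, and we put $\vartheta'=\tau_{\gamma'}-\kappa_{\gamma'}$. In the noncompact case put $\gamma'=\gamma$, write $\vartheta=e^h\tau_\gamma$, and extend $h$ using a basic cutoff.

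*Step 3: interpolation.* Take a smooth basic function $\rho:\Sigma\to[0,1]$, equal to $1$ on $O_1$ and supported in $O_2$. Pull it back to $T$, and define on $T$
$$q'=\rho q+(1-\rho)q_{\gamma'},\qquad\mu'=e^{\rho u}\mu_{\gamma'},\qquad\theta'=e^{\rho u}\hat\vartheta' .$$
The cometric $q'$ is adapted. By (1) and linearity,
$$\mathcal D(q',\mu',\theta')=\rho\,\mathcal D(q,\mu_{\gamma'},\hat\vartheta')+(1-\rho)\,\mathcal D(q_{\gamma'},\mu_{\gamma'},\hat\vartheta').$$
Both terms vanish in the compact case, and both are smooth in the noncompact case. For the first term this follows from Proposition 9 and (1). For the second it follows from (4).

Over $O_1$ we have $(q',\theta')=(q,\theta)$, and in the compact case also $\mu'=\mathrm{vol}_g$.

In the compact case we still need the volume of $q'$ to be $\mu'$. If $d=0$, then $\rho=0$ and this already holds. If $d>0$, then $T$ has no point leaves, and Lemma 1 achieves it. That correction changes neither the defect nor the transverse metric, and it changes nothing over $O_1$.

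Thus $(q',\theta')$ patches with $(q,\theta)|_{U_0}$ to a good pair on $U_0\cup T$, which contains $M_{\le d}$.

*Step 4: a complete metric on $M$.* The forms $q_{\gamma'}$ and $q$ agree on $N$ at points of $\Sigma$. Let $T'$ be the set of $x\in T$ such that
$$(1+\varepsilon')^{-1}q<q_{\gamma'}<(1+\varepsilon')q\quad\text{on }N_x\setminus0 .$$
It contains $\Sigma$. It is open because $N$ is closed. It is saturated because vertical flows preserve both transverse metrics.

Choose a smooth basic function $\sigma:M\to[0,1]$, equal to $1$ near $M_{\le d}$ and supported in $U_0\cup T'$. If $\Sigma\ne R$, we also require its support to lie in $G$. If $\Sigma=R$, the transverse metric has not changed at all.

Replace $q$ by $\sigma q'+(1-\sigma)q$. In the compact case the new metric is complete by Lemma 2. In the noncompact case, Lemma 2 makes it complete by a null modification, which preserves goodness and the transverse metric. ∎

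## 7. Pushing a smooth defect to infinity

In this section $\mathcal F$ has a complete adapted metric, which we use to measure distances, and all leaves are unbounded.

**Lemma 11.** *For each compact set $K$ there is a compact set $K'\supset K$ such that every $x\notin K'$ lies in an unbounded component of $L_x\setminus K$, where $L_x$ is the leaf of $x$.*

*Proof.* We first show that each point $y$ has a neighbourhood $O$ with the following property. If $z,z'\in O$, then every leafwise path $c$ from $z$ is shadowed within distance $1$ by a leafwise path from $z'$.

Take $O$ small inside a tube around the stratum $\Sigma$ of $y$. The path $\pi\circ c$ is leafwise, at constant distance $r(z)$ from $c$. Join $\pi z$ to the plaque of $\pi z'$ by a short horizontal geodesic of $\Sigma$, and slide this geodesic along $\pi\circ c$. Precede the resulting path by a short leafwise path from $\pi z'$. Then lift by parallel transport, starting at $z'$. Each displacement is bounded independently of $c$, by a constant that tends to $0$ as $O$ shrinks. This proves the property.

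Suppose the lemma fails. Then there are points $x_i\to\infty$ lying in bounded components $C_i$ of $L_{x_i}\setminus K$. Since $L_{x_i}$ is unbounded, it meets $K$. So, for large $i$, a leafwise path in $\{\operatorname{dist}(\cdot,K)\ge2\}$ joins $x_i$ to a point $z_i$ at distance $2$ from $K$.

After passing to a subsequence, all $z_i$ lie in one set $O$ as above. Fix $i$, and shadow the path from $z_j$ to $x_j$ by a leafwise path from $z_i$. This path avoids $K$, so $C_i$ comes within distance $1$ of every $x_j$. This contradicts the boundedness of $C_i$. ∎

**Proposition 12.** *Let $g$ be any adapted metric and $W$ any smooth vector field on $M$. There is an adapted metric $g'$, with the same volume density and transverse metric as $g$, such that $\Delta_{g'}f=\Delta_gf-Wf$ for all local basic $f$.*

*Proof.* Put $\mu=\mathrm{vol}_g$. We adapt the usual proof that the top cohomology of an open manifold vanishes.

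We have $L_X(B\otimes\mu)=\mathcal L_XB\otimes\mu$. If $X$ is a compactly supported vertical field with flow $\phi_t$, then
$$\phi_1^*(B\otimes\mu)-B\otimes\mu=L_X\int_0^1\phi_t^*(B\otimes\mu)\,dt.\tag{5}$$
For an open set $A$, the flows of vertical fields compactly supported in $A$ act transitively on each component of $L\cap A$, for every leaf $L$.

Choose a compact exhaustion with $K_0=K_1=\emptyset$ and $K_{n+1}\supset K_n'$ as in Lemma 11. Put $A_n=M\setminus K_n$. Every point of $A_n$ can be joined to $A_{n+1}$ by a leafwise path in $A_{n-1}$.

Let $B$ be compactly supported in $A_n$. Cut it into finitely many pieces with small supports, and move each piece into $A_{n+1}$ using (5). This writes $B$ as a field compactly supported in $A_{n+1}$ plus a finite sum of terms $\mathcal L_XB'$, with $X$ vertical and both $X$ and $B'$ compactly supported in $A_{n-1}$.

Write $W=\sum_{n\ge1}W_n$ with $W_n$ compactly supported in $A_n$. Starting from $W_1'=0$, we obtain inductively
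$$W_n+W_n'=S_n+W_{n+1}',$$
where $S_n$ is such a finite sum and $W'_{n+1}$ is compactly supported in $A_{n+1}$. Summing over $n$ gives $W=\sum_{j\ge1}\mathcal L_{X_j}B_j$, where the supports of the $X_j$ and $B_j$ are compact and form a locally finite family.

Choose constants $c_j$ such that
$$2|\xi(X_j)\xi(B_j)|\le2^{-j-1}q(\xi,\xi)+c_j\,\xi(X_j)^2$$
for all covectors $\xi$. Then
$$q'=q+\sum_j\big(c_jX_j\otimes X_j-X_j\odot B_j\big)$$
is a null modification of $q$, and $q'\ge q/2$. By (2), $\operatorname{div}_\mu(q'df)=\Delta_gf-Wf$ for local basic $f$. There are no point leaves, so Lemma 1 finishes the proof. ∎

## 8. Proofs of the theorems

**Proof of Theorem A.** Take the pair given by Proposition 10. In the compact case, its metric is complete, and it is strongly tense by (3).

In the noncompact case, the defect is a smooth field $W$, which Proposition 12 removes without changing the transverse metric. Then $\kappa_{g'}=\tau_{g'}-\theta$ is exact, because $\theta$ is global.

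In both cases, Proposition 9 gives the assertion about the strata. ∎

**Proof of Theorem B.** Given a $1$-form $\beta$ vanishing on the leaves, apply Proposition 12 with $W=(\beta-\kappa_g)^\sharp$. By (3), $\kappa_{g'}=\beta$. Taking $\beta=0$ shows that $\mathcal F$ is taut.

Now suppose the leaf closures are compact. If Sergiescu's sheaf has holonomy in $\{\pm1\}$, then $\mathcal F$ is taut by [N, Cor. 1.11]. Conversely, let $\mathcal F$ be taut. Any loop lies in the upper half of a double, and this double is a taut Riemannian foliation on a closed manifold. By [Ma] and [S], its Sergiescu sheaf becomes trivial on a finite orienting cover. So the holonomy along the loop is $\pm1$. ∎

For Theorem C we need one more fact.

**Lemma 13.** *If $\mathcal F$ has a complete adapted metric, every closed basic $1$-form $\beta$ on $R$ can be written as $\omega+dh$, where $\omega$ is smooth and closed on $M$ and $h$ is smooth and basic on $R$.*

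*Proof.* Fix $x$ and a tube $T$ around its stratum $\Sigma$. Choose a smooth basic function $\psi\ge0$ on $M$, supported in $T\cap R$ and not identically zero on the fibre over $x$. Its fibre integral is positive on a saturated neighbourhood $O$ of $x$ in $\Sigma$.

Over a ball in $O$, Lemma 3 gives $\beta=df$ with $f$ basic. Let $\bar f$ be the $\psi$-weighted fibre average of $f$. It is smooth. It is basic because leafwise parallel transport preserves $f$, $\psi$ and Lebesgue measure. The form $d(\bar f\circ\pi)$ and the function $f-\bar f\circ\pi$ do not depend on the choice of $f$. They give the required decomposition over $O$.

We thus have decompositions $\beta=\omega_i+dh_i$ on the sets of a saturated open cover. Since $d(h_i-h_j)=\omega_j-\omega_i$, Lemma 3 shows that $h_i-h_j$ extends smoothly across the singular set. Take $h=\sum\rho_ih_i$ for a basic partition of unity. ∎

**Proof of Theorem C.** Let $g_2$ be strongly tense on $R$. After changing its transverse part, we may assume it is bundle-like. We work on each component of $U$, where Theorem A gives a strongly tense metric $g_1$.

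Choose smooth basic functions $\rho,\sigma$ with values in $[0,1]$, supported in the given closed neighbourhood, such that $\rho=1$ near the singular set and $\sigma=1$ on $\operatorname{supp}\rho$. Put $q=\rho q_1+(1-\rho)q_2$, with volume density $\mu$.

In the compact case, give $g_1$ and $g_2$ the transverse metric of $q$ on $U\cap R$. Glue them by Proposition 7, using the partition $(\rho,1-\rho)$. The result equals $g_1$ near the singular set and $g_2$ off $\operatorname{supp}\rho$.

In the noncompact case, let $\theta_i=\tau_{g_i}-\kappa_{g_i}$. By Lemma 13, $\theta_2-\theta_1=\omega+dh$. The weight $\theta=\theta_2-d(\rho h)$ equals $\theta_1+\omega$ near the singular set. By (1), the defect $\mathcal D(q,\mu,\theta)$ is smooth, and it vanishes off $\operatorname{supp}\rho$.

Proposition 12 gives $q'$ with $\mathcal D(q',\mu,\theta)=0$. By linearity, $\sigma q'+(1-\sigma)q$ also has zero defect. Lemma 1 turns it into a strongly tense metric that equals $g_2$ off $\operatorname{supp}\sigma$.

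In both cases the metric extends by $g_2$ to all of $M$. The last assertion follows from [N, Cor. 1.10]. ∎
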